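\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}[1]{\mathbb{P}^{#1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[The local isomorphism property and the residue theorem]{The local isomorphism property for families of K3 surfaces and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}

By a \emph{family} we mean a proper holomorphic submersion $f\colon X\to S$ of complex manifolds. We write $X_s=f^{-1}(s)$ and $X_T=f^{-1}(T)$ for $s\in S$ and $T\subseteq S$. Two families $f\colon X\to S$ and $f'\colon X'\to S$ are \emph{pointwise isomorphic} if $X_s\cong X'_s$ for every $s$. They are \emph{locally isomorphic} at $o\in S$ if, for some open neighborhood $T$ of $o$, there is a biholomorphism $X_T\to X'_T$ over $T$.

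Wehler \cite{Weh77} asked whether the first property implies the second when the dimension of $\operatorname{Aut}(X_s)$ is constant, as it is for K3 surfaces. A positive answer was stated by Meersseman \cite[Theorem 3]{Mee11} and refuted by Kirschner \cite[Theorem 1]{Kir18}. We give an elementary proof of Kirschner's theorem, with the unit disk as base.

\begin{theo}\label{theorem}
Over $S=\{t\in\CC : |t|<1\}$ there are two pointwise isomorphic families of K3 surfaces that are not locally isomorphic at $0$.
\end{theo}

Our families are two small resolutions of the threefold with affine equation
\[
(x_1^2-1)^2+(x_2^2-1)^2+(x_3^2-1)^2=t^2 .
\]
The first is projective by construction. If the second were projective near $t=0$, a hyperplane section of its central fiber would carry a meromorphic $1$-form whose residues have a positive sum.

Kirschner's proof rests on the existence theorem of Kodaira, Nirenberg, and Spencer and on the local and global Torelli theorems. He also reports, without details, that he and Schwald can get an example over a curve from a flop \cite[\S4]{Kir18}, so the idea of using flops here is theirs. Flops in families of surfaces go back to Atiyah \cite{Ati58}; see also \cite{BR75}. They yield an isomorphism over the punctured disk that does not extend. For Theorem~\ref{theorem}, however, every other isomorphism must be excluded too, and a flopped family can well be isomorphic to the original one (see Section~\ref{closing}). The direct way to exclude this is to determine the automorphisms of a very general fiber, for instance by means of the Noether--Lefschetz theorem. Our argument needs no information on automorphism groups or Picard groups, and it uses neither periods nor deformation spaces.

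That Atiyah's families can be nonprojective is known. Koll\'ar \cite[Example 4]{Kol21} shows it when a fiber has Picard number one, in which case none of the small resolutions is projective. The device of choosing a small resolution so that all coefficients in a relation between the exceptional curves get the same sign appears, for compact nodal threefolds, in Werner's thesis \cite[Chapter III]{Wer87}. Our residue computation is a concrete case of the classical pairing between holomorphic $2$-forms and obstructions to moving a curve; compare \cite{Blo72}. None of these results is used below.

Apart from the residue theorem on compact Riemann surfaces, we use the following textbook facts. Here a K3 surface is a simply connected compact complex surface with a nowhere vanishing holomorphic $2$-form.
\begin{itemize}
\item Smooth quartics in $\CP3$ are K3 surfaces. On the smooth locus of a quartic with isolated singularities and affine equation $G=0$, the rule $dG\wedge\omega=dx_1\wedge dx_2\wedge dx_3$ defines a $2$-form $\omega$ that is holomorphic and nowhere zero, also at infinity (adjunction).
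\item The fibers of a family over a disk are diffeomorphic (Ehresmann).
\item A general hyperplane is transversal to a given compact complex submanifold of $\CP n$ (Bertini).
\end{itemize}

\section{Construction of the families}
\label{construction}

Let $x_0,\dots,x_3$ be homogeneous coordinates on $\CP3$. Put $q_k=x_k^2-x_0^2$ and
\[
a=q_1+iq_2,\qquad b=-q_1+iq_2,\qquad c=q_3,\qquad G=q_1^2+q_2^2+q_3^2=c^2-ab .
\]
Let $Y\subset\CP3\times S$ be the hypersurface
\begin{equation}\label{Y}
G=t^2x_0^4,
\end{equation}
and let $N=\{q_1=q_2=q_3=0\}$ be the set of the eight points $[1:\pm1:\pm1:\pm1]$.

We have $\partial G/\partial x_k=4x_k(x_k^2-x_0^2)$ for $k=1,2,3$. These derivatives have no common zero on the plane $x_0=0$. At a common zero with $x_0=1$, each $x_k$ is $0$ or $\pm1$, and the value of $G$ is the number of $x_k$ that vanish. As $|t|<1$, such a point satisfies \eqref{Y} only if $t=0$ and the point lies in $N$. So $Y^\circ=Y\setminus(N\times\{0\})$ is a manifold on which $t$ is a submersion.

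Near $N$ we always set $x_0=1$. Then
\begin{equation}\label{jacobian}
da\wedge db\wedge dc=16i\,J\,dx_1\wedge dx_2\wedge dx_3,\qquad J\coloneqq x_1x_2x_3 .
\end{equation}
At every $p\in N$ we have $J(p)=\pm1$, so $(a,b,c)$ are coordinates on $\CP3$ centered at $p$.

For $\epsilon=\pm1$ define $X^\epsilon\subset\CP3\times\CP1\times S$ by
\begin{equation}\label{X}
u_0(c-\epsilon tx_0^2)=u_1a,\qquad u_0b=u_1(c+\epsilon tx_0^2).
\end{equation}
The determinant of this linear system in $(u_0,u_1)$ vanishes exactly on $Y$, and its matrix vanishes exactly on $N\times\{0\}$. Hence $X^\epsilon$ projects properly onto $Y$. The projection is biholomorphic over $Y^\circ$, and its fiber over $(p,0)$, for $p\in N$, is a curve $C_p\cong\CP1$. Near $C_p$, in the charts $u=u_1/u_0$ and $v=u_0/u_1$, the equations \eqref{X} read
\begin{align}
c&=\epsilon t+ua, & b&=u(ua+2\epsilon t), \label{chart}\\
c&=-\epsilon t+vb, & a&=v(vb-2\epsilon t), \notag
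\end{align}
respectively. Thus $X^\epsilon$ is smooth there, with coordinates $(a,u,t)$ and $(b,v,t)$, and $t\colon X^\epsilon\to S$ is a family.

We let $f\colon X\to S$ be the family $X^{+1}$. \emph{For $X'$ we use the sign $\epsilon=J(p)$ over each point $p\in N$.} Precisely, $Y$ is covered by the two open sets
\[
U^\epsilon=Y^\circ\cup\{(p,0) : p\in N,\ J(p)=\epsilon\},
\]
whose intersection is $Y^\circ$. We obtain $X'$ by gluing the part of $X^{+1}$ over $U^{+1}$ to the part of $X^{-1}$ over $U^{-1}$ along $Y^\circ$. The result is Hausdorff and proper over $Y$, since both properties can be checked over an open cover of $Y$. So $t$ defines a family $f'\colon X'\to S$.

For $t\ne0$ the fiber $X_t\cong Y_t$ is a smooth quartic and hence a K3 surface. By Ehresmann's theorem $X_0$ is then simply connected. Let $\omega$ be the nowhere vanishing $2$-form on $Y_0\setminus N$ with $dG\wedge\omega=16i\,dx_1\wedge dx_2\wedge dx_3$. From $G=c^2-ab$ and \eqref{jacobian} we get, near $N$,
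\begin{equation}\label{omega}
\omega=\frac{da\wedge dc}{aJ}=\frac{dc\wedge db}{bJ}.
\end{equation}
In the two charts of $X_0$, where $c=ua$ and $c=vb$, this becomes $da\wedge du/J$ and $dv\wedge db/J$. So $\omega$ extends to $X_0$ without zeros, and $X_0$ is a K3 surface as well.

\section{Verification of the isomorphism properties}

We first compare the fibers. For $t\ne0$ we have $X_t\cong Y_t\cong X'_t$. For $t=0$ the equations \eqref{X} do not involve $\epsilon$. Thus $X'_0$ is glued by the identity map from two open sets that cover $X_0$, and so $X'_0\cong X_0$. Hence $f$ and $f'$ are pointwise isomorphic families of K3 surfaces.

The two families are told apart by the following lemma.

\begin{lemm}\label{residue}
Let $T\subseteq S$ be an open neighborhood of $0$. No holomorphic map $\phi\colon X'_T\to\CP n$ restricts to an embedding of $X'_0$.
\end{lemm}

\begin{proof}
Suppose that $\phi$ does. Choose a hyperplane $H$ that is transversal to $\phi(X'_0)$ and misses the images of the eight points $u=\infty$ of the curves $C_p$. Put
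\[
Z=\phi^{-1}(H),\qquad D=Z\cap X'_0,\qquad E=D\cap\bigcup_{p\in N}C_p .
\]
By transversality $D$ is a smooth compact curve, and near each point of $D$ the set $Z$ is a smooth surface with coordinates of the form $(z,t)$. The set $E$ is nonempty, because a hyperplane meets every compact curve in $\CP n$. It is finite, because $D$ contains no $C_p$.

Let $\gamma\colon Z\to\CP3$ be the projection. By \eqref{Y}, a local equation of $Y_0$ pulls back under $\gamma$ to a multiple of $t^2$. Therefore, at a point of $D\setminus E$, both partial derivatives $\gamma_z$ and $\gamma_t$ are tangent to the smooth surface $Y_0\setminus N$, and we can set
\[
\eta=\omega(\gamma_z,\gamma_t)\,dz\qquad\text{on }D\setminus E.
\]
This holomorphic $1$-form does not depend on the choice of $z$. Indeed, its value on a vector $\xi$ tangent to $D$ is $\omega(d\gamma(\xi),d\gamma(\tau))$, where $\tau$ is tangent to $Z$ and $dt(\tau)=1$. Two such $\tau$ differ by a vector tangent to the curve $D$, and $\omega$ is alternating.

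Now let $e\in D\cap C_p$. By the choice of $H$ the point $e$ lies in the chart \eqref{chart}, and by the definition of $X'$ the sign in this chart is $\epsilon=J(p)$. There $a=0$ defines $C_p$ in $X'_0$, so $a|_D$ vanishes at $e$ to a finite order $m_e\ge1$. On $Z$, the functions $a$, $c$, $u$ are holomorphic near $e$ and satisfy $c=\epsilon t+ua$. Hence \eqref{omega} gives
\[
\eta=\frac{a_zc_t-a_tc_z}{aJ}\,dz
=\frac{\epsilon}{J}\,\frac{a_z}{a}\,dz+\frac{a_zu_t-a_tu_z}{J}\,dz
\]
on a punctured neighborhood of $e$ in $D$. The last term is holomorphic at $e$, and $\epsilon/J$ takes the value $1$ at $e$. So $\eta$ has a simple pole at $e$ with residue $m_e$. The residue theorem on $D$ now yields the contradiction
\[
0=\sum_{e\in E}m_e>0. \qedhere
\]
\end{proof}

On the other hand, the projection $X\to\CP3\times\CP1$ followed by the Segre embedding is a holomorphic map $X\to\CP7$ that embeds every fiber of $f$. Composing it with a biholomorphism $X'_T\to X_T$ over a neighborhood $T$ of $0$ would give a map that Lemma~\ref{residue} forbids. So $f$ and $f'$ are not locally isomorphic at $0$, and Theorem~\ref{theorem} is proved.

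\section{Closing remarks}
\label{closing}

The family $X'$ arises from $X$ by flopping four of the eight curves $C_p$. Flopping all eight would give $X^{-1}$, which is isomorphic to $X$ over $S$. Indeed, exchanging $x_1$ and $x_2$ turns $(a,b,c)$ into $(-ib,ia,c)$, and together with $[u_0:u_1]\mapsto[u_1:iu_0]$ it carries $X^{+1}$ onto $X^{-1}$. So the mere presence of a flop does not prove the theorem.

Kirschner's two families differ by an involution of their $20$-dimensional base. Ours remain nonisomorphic after any change of coordinate on the base, because Lemma~\ref{residue} is insensitive to such a change. Multiplying the total spaces and the base by a ball gives examples over bases of every positive dimension.

Finally, $f$ and $f'$ are isomorphic over $S\setminus\{0\}$. They therefore do not bear on Kirschner's question \cite[\S4]{Kir18} whether local isomorphy holds at a general point of the base. Li \cite{Li26} treats that question for pairs of families of projective non-uniruled manifolds over a Riemann surface.

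\end{document}
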